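\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\dd}{{\rm d}}
\newcommand{\sig}{\sigma_{\rm p}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\zh}{\hat\zeta}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\title{\bf LARGE-ORDER BEHAVIOUR OF THE\\ BUBBLE FREE ENERGY IN\\ COSMOLOGICAL PHASE TRANSITIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The free energy of critical bubbles in a first order transition with quartic potential is studied to all orders in the inverse radius $1/R$. The curvature expansion of the surface tension is proved to be asymptotic and divergent. In units of the correlation length $l_c$, its coefficients grow like $n!/3^n$, with a prefactor that is obtained in closed form. The true surface tension also contains a term proportional to $e^{-2R/l_c}$, which is exponentially larger than the smallest term of the series. Its coefficient is calculated as well. The sixth order coefficient of the free energy, so far known only numerically, is evaluated exactly.
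\end{abstract}

\newpage

The rate of a cosmological first order phase transition is governed by the free energy of the critical bubble~\cite{CL}, which near the transition temperature is usually expanded in the inverse radius. For the quartic potential, Ignatius~\cite{Ig} obtained the curvature term and the constant term from a numerical fit, and estimated where the truncated expansion fails. The purpose of this Letter is to determine how the expansion behaves at arbitrarily high orders, and what it leaves out.

The first corrections are known analytically, both for fluid interfaces~\cite{FW} and in field theory~\cite{MR}. Matteini et al.~\cite{MNSU} calculated the thin-wall series of the action exactly to fourth order and tabulated it numerically to sixteenth order. Fourth order is also the analytic limit in the recent work~\cite{NPU}. In~\cite{MNSU} the coefficients were observed numerically to grow factorially, and a Borel analysis was left open after some preliminary remarks. We prove the divergence and find the law of growth. The proof uses a dispersion relation, as in the work of Bender and Wu on the anharmonic oscillator~\cite{BW}.

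Our notation follows~\cite{Ig}. The free energy of the order parameter field is
\begin{equation}
F=\int\dd^3x\left[\frac12(\nabla\phi)^2+\frac12\gamma(T^2-T_0^2)\phi^2-\frac13\alpha T\phi^3+\frac14\lambda\phi^4\right].
\end{equation}
The minima are degenerate at $T_c$, where the correlation length is $l_c$ and the planar surface tension is $\sig$. We write $u=\frac12(T_c^2/T_0^2-1)$. For $T_0<T<T_c$ the supercooling is measured by a number $0<h<\frac12$, defined by
\begin{equation}
\bar\lambda\equiv\frac{9\lambda\gamma}{2\alpha^2}\left(1-\frac{T_0^2}{T^2}\right)=\frac{9(1-2h)}{(3-2h)^2}\,.
\end{equation}
The broken minimum lies at $v=2\alpha T/[\lambda(3-2h)]$. We set $\phi=vx$ and measure the radial distance $r$ in units of $\ell=\sqrt{2/\lambda}/v$. The critical bubble is then the positive, regular, decaying solution of
\begin{equation}
x''+\frac2r\,x'=U'(x)\,,\qquad U=\frac12x^2(1-x)^2-h\left(x^2-\frac23x^3\right).\label{eom}
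\end{equation}
This solution is unique. Indeed, for $p>q>1$ and $\mu>0$ the equation $\nabla^2x=\mu x-x^q+x^p$ has, up to translations, at most one positive solution vanishing at infinity~\cite{LR}, and eq.~(\ref{eom}) is a rescaling of the case $p=3$, $q=2$. The critical free energy is $F_{\rm cr}=4\pi v^2\ell\,I$, with
\begin{equation}
I=\int_0^\infty\dd r\,r^2\left[\frac12x'^2+U\right]\equiv\frac{G(h)}{18h^2}\,.
\end{equation}

The pressure difference is $\Delta p=hv^2/3\ell^2$. As in~\cite{Ig}, the Laplace radius and the corresponding surface tension are $R=(3F_{\rm cr}/2\pi\Delta p)^{1/3}$ and $\sigma_{\rm L}=R\Delta p/2$. With $w=l_c/\ell=v(T)/v(T_c)$ this gives, without approximation,
\begin{equation}
\frac R{l_c}=\frac{G^{1/3}}{hw}\,,\qquad
\frac{\sigma_{\rm L}}{\sig}=w^3G^{1/3}\,,\qquad
\frac1{w^2}=1-\frac43(1-u)h+\frac49(1+2u)h^2.\label{param}
\end{equation}

We can now state the results. For all sufficiently small $h>0$, and uniformly in $N\ge1$,
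\begin{equation}
G(h)=\sum_{n<N}G_nh^n+18\,e^{-2-2/h}\,[1+O(h)]+O\!\left(\frac{N!}{3^N}h^{N-1}\right).\label{resG}
\end{equation}
The odd coefficients vanish, and for large even $n$
\begin{equation}
G_n=-\frac{12}{e^3}\,\frac{n!}{3^n}\left[1+\frac{6\pi^2-23}{2n}+O(n^{-2})\right].\label{resGn}
\end{equation}
For the surface tension at any fixed $T_0/T_c$, and with $c_1=2(1-u)$,
\begin{align}
\frac{\sigma_{\rm L}(R)}{\sig}&=\sum_{n<N}c_n\Big(\frac{l_c}R\Big)^n+6\,e^{-2-2c_1/3}\,e^{-2R/l_c}\Big[1+O\Big(\frac{l_c}R\Big)\Big]\nonumber\\
&\qquad+O\!\left(\frac{N!}{3^N}\Big(\frac{l_c}R\Big)^{N-1}\right),\label{resS}\\
c_n&=-\frac2{e^3}\,\frac{n!}{3^n}\left[e^{-c_1}+(-1)^ne^{c_1}+O(1/n)\right].\label{resc}
\end{align}
The lowest coefficients are $G_0=1$, $G_2=6-\pi^2$, $G_4=\frac13\pi^4-\frac{11}3\pi^2+13-12\zeta(3)$, which are equivalent to known results~\cite{MR,MNSU}, and
\begin{equation}
G_6=\frac{2\pi^6}{27}-\frac{17\pi^4}{90}-\frac{325\pi^2}{36}+\frac{473}{36}+\Big(12\pi^2-\frac{659}3\Big)\zeta(3)+120\,\zeta(5)\,.\label{G6}
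\end{equation}

The idea of the derivation is the following. The thin-wall series does not see the boundary condition at $r=0$. It describes equally well two complex solutions, which pass on either side of the origin and continue to $r=-\infty$. The difference between their free energies fixes the large orders. Their difference from the real bubble gives the exponential term.

We first construct the three solutions. Let $\rho$ be the point where $x=\frac12$. We treat $\rho$ as the parameter and $h$ as an unknown. Define
\begin{equation}
z=r-\rho\,,\quad x_0=\frac1{1+e^z}\,,\quad P=x_0(1-x_0)\,,\quad t=1-2x_0\,,
\end{equation}
so that $x_0'=-P$, $P'=-tP$, $t'=2P$ and $t^2=1-4P$. With $x=x_0+\rho\psi/r$ and $h=1/\rho+\nu/2$, eq.~(\ref{eom}) becomes
\begin{align}
&-\psi''+(1-6P)\psi-\nu P=f\,,\qquad\psi|_{z=0}=0\,,\label{lin}\\
&f=\frac{2h}\rho zP+2ht\psi+(3t-2h)\frac\rho r\psi^2-2\frac{\rho^2}{r^2}\psi^3.\label{f}
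\end{align}
Since $P''=(1-6P)P$ and $\int P^2\dd z=\frac16$, the solution of eq.~(\ref{lin}) for a given $f$ that is bounded at both ends is
\begin{equation}
\psi=P(z)\int_0^z\frac{\dd z'}{P(z')^2}\int_{z'}^\infty\dd z''\,P\,(f+\nu P)\,,\qquad\nu=-6\int_{-\infty}^\infty\dd z\,Pf\,.\label{green}
\end{equation}
For $\re z'<0$ the inner integral can be replaced by $-\int_{-\infty}^{z'}$. Using $|P|\sim e^{-|\re z|}$ we obtain
\begin{equation}
|\nu|+\|\psi\|+\|\psi'\|\le C\|f\|\,,\qquad\|f\|=\sup\,e^{\frac34|\re z|}|f|\,.\label{bound}
\end{equation}
This bound also holds if the weight is omitted for $\re z<0$.

Let $\rho$ be large and complex, with $\im\rho>-1$, and choose $c\ge0$ with $|\im\rho-c|<1$. We work with analytic functions of $r$ in the strip $|\im r-c|<2$, from which the wedge $\im r\le\frac12-|\re r|$ is removed. This domain is simply connected and stays away from the poles $z=\pm i\pi$. Each of its points is joined to the line $\im r=c+1$ by a vertical segment of bounded length. Hence eq.~(\ref{bound}) holds there with a uniform $C$.

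In this domain $|r|>\frac13$, so $|\rho/r|=|1-z/r|\le1+3|z|$. The nonlinear terms in eq.~(\ref{f}) are therefore bounded in norm by constants times $\|\psi\|^2$ and $\|\psi\|^3$. It follows that eqs.~(\ref{f}) and (\ref{green}) define a contraction, with Lipschitz constant $O(1/\rho)$, on a ball $|\nu|+\|\psi\|+\|\psi'\|\le C'|\rho|^{-2}$. We call the resulting solution $x_+$. It is analytic in $\rho$, being a uniform limit of iterates. It does not depend on $c$, because the fixed point is also unique on the overlap of two domains.

Since $\int zP^2\dd z=0$, we have $\nu=O(\rho^{-3})$, and thus
\begin{equation}
s\equiv1/h=\rho+O(1/\rho)\,.
\end{equation}
By Rouch\'e's theorem we may use $s$ as the parameter in a region $|s|>s_0$, $\im s>-\frac12$. The free energy of $x_+$ is defined by
\begin{equation}
I_+=\int_{-\infty}^\infty\dd r\left\{\frac{r^2}2\left[x'^2+x^2(1-x)^2\right]+\frac{2h}3r^3x(1-x)x'\right\},\label{Iplus}
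\end{equation}
along a path in the domain. For the real bubble, the same expression taken from $r=0$ equals $I$, by a partial integration. The function $G_+(s)=18h^2I_+$ is analytic and bounded in the region above. The symmetry $(r,h,x)\to(-r,-h,1-x)$ yields a second solution $x_-$, which passes below the origin and has $G_-(s)=G_+(-s)$.

Expanding $\rho/r$ in powers of $z/\rho$ in eq.~(\ref{f}) generates the formal thin-wall solution. By eq.~(\ref{green}), its coefficients are bounded by polynomials times $e^{-|\re z|}$. The remainder of $\rho/r$ after $N$ terms is $(-z/\rho)^N\rho/r$. The truncated formal solution therefore satisfies the equation up to $O(\rho^{-N})$ in norm, and lies within $O(\rho^{-N})$ of the fixed point. Thus $G_\pm$ both have the thin-wall series $\sum G_nh^n$ as their asymptotic expansion, and the odd $G_n$ vanish. We shall need one low-order result, which is derived after eq.~(\ref{hodo}) below:
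\begin{equation}
\rho=s-\mu/s+O(s^{-2})\,,\qquad\mu=\pi^2/3-2\,.\label{rho}
\end{equation}

For the real bubble we take $\rho>0$ and $r\ge0$, and require $\psi=0$ at $r=0$. Let $\psi_*$ be the first expression in eq.~(\ref{green}) with $f=0$ and $\nu=1$. It decays like $ze^{-z}$ on the right and grows like $-e^{-z}/12$ on the left. We extend $f$ by zero to $r<0$, apply eq.~(\ref{green}), and add the multiple of $(\psi_*,1)$ to $(\psi,\nu)$ that makes $\psi$ vanish at $r=0$. This multiple is $O(e^{-7\rho/4}\|f\|)$, so eq.~(\ref{bound}) remains valid. Near the origin, $\psi/r$ is bounded by $\psi'$.

The contraction argument now goes through as before. It gives a regular real solution with $s=\rho+O(1/\rho)$, and by continuity every small $h>0$ occurs. The solution cannot have a negative minimum, because $U'(x)<0$ for $x<0$. It is thus positive, and by uniqueness it is the critical bubble $x_{\rm cr}$.

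Next we study the three solutions near the origin. Let $\re s$ be large and $|\im s|\le\frac14$, with $s$ real in the case of $x_{\rm cr}$. The symbol $O_*$ will denote a bound in modulus up to a fixed power of $|s|$. The {\em outer} path runs straight from $r=1$ to $r=\rho$ and then horizontally to infinity. The {\em inner} path ends at $r=1$. For $x_{\rm cr}$ it starts at the origin. For $x_\pm$ it consists of the half-line $r\le-1$ and the upper or lower unit semicircle.

The function $q=r\chi$, where $\chi=1-x$, obeys
\begin{equation}
q''-m^2q=-j\,,\quad j=r(3g\chi^2-2\chi^3)\,,\quad m^2=1+2h\,,\quad g=1+\tfrac23h\,.
\end{equation}
Define $A$ and $B$ by $q(1)=Ae^m+Be^{-m}$ and $q'(1)=m(Ae^m-Be^{-m})$. Integrating $[e^{-mr}(q'+mq)]'=-e^{-mr}j$ along the outer path gives
\begin{equation}
A=\frac{\rho e^{-m\rho}}{2m}\int_{1-\rho}^\infty\dd z\,\Big(1+\frac z\rho\Big)e^{-mz}\,(3g\chi^2-2\chi^3)\,.
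\end{equation}
The integrand decays exponentially on both sides, since $\chi^2$ falls at least like $z^2e^{3\re z/2}$ on the left. With an error $O(h^2)$ we may replace $\chi$ by $1-x_0$ and $(1+z/\rho)e^{-mz}$ by $e^{-z}$, and extend the range to $-\infty$. As $e^{-z}\dd z=\dd\chi/\chi^2$, the integral is then $3g-1=2m+O(h^2)$. Using eq.~(\ref{rho}), we find for all three solutions
\begin{equation}
A=s\,e^{-s-1}\left[1+(\mu+\tfrac12)h+O(h^2)\right].\label{A}
\end{equation}

On the inner path the norm bound gives $j=O_*(e^{-3s/2})(1+|r|)^3e^{3\re r/2}$. Variation of constants then shows that $q_\pm=e^{mr}[A+O_*(e^{-3s/2})]$ and $q_{\rm cr}=2A\sinh mr+O_*(e^{-3s/2})$. For $x_\pm$ we also have $2mB=\int_{-\infty}^1e^{mr}j\,\dd r$. Therefore
\begin{equation}
B_\pm=\frac{3gA^2}{2m}J_\pm+O_*(e^{-5s/2})\,,\qquad B_{\rm cr}=-A+O_*(e^{-3s/2})\,,\label{B}
\end{equation}
where $J_\pm=\int_{-\infty}^1e^{3mr}\dd r/r$ along the respective inner path. The pole at the origin gives $J_--J_+=2\pi i$.

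To compare free energies, let $x_1=x_+$ and let $x_2$ be either $x_-$ or $x_{\rm cr}$. Put $\epsilon=|B_1|+|B_2|$. We claim that, at equal $h$,
\begin{equation}
x_2-x_1=O_*(\epsilon)\label{close}
\end{equation}
on the outer path, with exponential decay beyond the wall.

Take first equal $\rho$, and use the norm without weight on the left. The differences $\delta\psi$, $\delta\nu$ satisfy eq.~(\ref{lin}) with $\|\delta f\|\le C|h|(\|\delta\psi\|+|\delta\nu|)$. They are given by eq.~(\ref{green}), with $\delta f$ extended by zero, plus a multiple of $(\psi_*,1)$. At $r=1$, where $\psi_*$ is largest, $\psi_*'-\psi_*\simeq-2\psi_*$. The multiple is therefore controlled by the value of $\delta\psi'-\delta\psi$ there:
\begin{equation}
\|\delta\psi\|+|\delta\nu|\le C\left(\|\delta f\|+|\delta\psi'-\delta\psi|_{r=1}\right).
\end{equation}
At $r=1$ we have $q'-mq=-2me^{-m}B$, and $m=1+O(h)$. Hence the last term is at most $C\epsilon+C|h|(\|\delta\psi\|+|\delta\nu|)$. Absorbing the terms with $h$ leaves $\|\delta\psi\|+|\delta\nu|\le C\epsilon$. The two values of $h$ are then made equal by shifting the $\rho$ of $x_+$ by $O_*(\epsilon)$. By Cauchy's estimate this changes $x_+$ by $O_*(\epsilon)$, which proves eq.~(\ref{close}).

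For each solution the free energy splits as $I=\frac13U(1)+I_{\rm in}+I_{\rm out}$. Here $I_{\rm out}$ is the outer integral of $r^2[\frac12x'^2+U]$, and $I_{\rm in}$ is the inner integral of $r^2[\frac12x'^2+U-U(1)]$. The field equation gives
\begin{equation}
I_{\rm in}=\frac12\chi\chi'\Big|_{r=1}+\int_{\rm in}\dd r\left(\frac{gq^3}{2r}-\frac{q^4}{2r^2}\right).
\end{equation}
For $I_{\rm out}$ we apply the trapezoidal rule along the segment from $x_1$ to $x_2$ in field space. The first variations at both ends are boundary terms, and the error is cubic in $x_2-x_1$. Thus
\begin{equation}
I_{{\rm out},2}-I_{{\rm out},1}=-\tfrac12(\chi_1'+\chi_2')(\chi_2-\chi_1)\big|_{r=1}+O_*(\epsilon^3)\,.
\end{equation}
The boundary terms add up to half the Wronskian of $q_1$ and $q_2$, so
\begin{equation}
I_2-I_1=m(A_2B_1-A_1B_2)+\left[\int_{\rm in}\dd r\left(\frac{gq^3}{2r}-\frac{q^4}{2r^2}\right)\right]_1^2+O_*(\epsilon^3)\,.
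\end{equation}

We now insert eq.~(\ref{B}). For the real bubble the leading term is $mA^2$. For $x_-$ it is $(-\frac32+\frac12)gA^3(J_--J_+)=-2\pi i\,gA^3$. With eq.~(\ref{A}) we arrive at
\begin{align}
G-G_+&=18\,e^{-2s-2}\,[1+O(1/s)]\,,\label{real}\\
D(s)\equiv\frac{G_+-G_-}{2\pi i}&=18\,s\,e^{-3s-3}\left[1+\frac{\pi^2-23/6}s+O(s^{-2})\right].\label{jump}
\end{align}
Since $G_-(s)=G_+(-s)$, the function $D$ is odd.

The large orders follow from Cauchy's theorem. Consider the function that equals $G_+$ in the upper half-plane and $G_-$ in the lower one. Subtract from it the Cauchy integral of its jump along the real half-lines $|s'|>s_1$, with $s_1$ large. What remains has no jump and is bounded for large $|s|$. It is therefore a function $H(s)$ analytic at infinity, and
\begin{equation}
G_+(s)=H(s)+\int_{|s'|>s_1}\dd s'\,\frac{D(s')}{s'-s}\,.\label{disp}
\end{equation}
For real $s$, the path passes below $s$ on a semicircle of fixed small radius. We expand with
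\begin{equation}
\frac1{s'-s}=-\sum_{n=1}^{N-1}\frac{s'^{\,n-1}}{s^n}+\frac{(s'/s)^{N-1}}{s'-s}\,.
\end{equation}
The Taylor coefficients of $H$ grow at most geometrically. For even $n$ we thus get
\begin{equation}
G_n=-2\int_{s_1}^\infty\dd s\,s^{n-1}D(s)+O(C^n)\,,
\end{equation}
and eq.~(\ref{jump}) turns this into eq.~(\ref{resGn}). By eq.~(\ref{jump}) the remainder of the integral is at most $Cs^{1-N}N!/3^N$, with $C$ independent of $N$. The remainder of $H$ obeys the same bound. Together with eq.~(\ref{real}), this proves eq.~(\ref{resG}).

To pass to the surface tension, insert $G_\pm$ in eq.~(\ref{param}). Then $R/l_c=s-c_1/3+O(1/s)$, where $c_1$ is real. The resulting functions $\sigma_\pm(R)$ are therefore analytic and bounded in slightly smaller regions of the same shape.

At fixed $s$, a small change $\delta G$ changes $\sigma/\sig$ by $\frac13\delta G\,[1+O(1/s)]$ and $R$ by $O(s\,\delta G)$. The latter change contributes only $O(\delta G/s)$ to $\sigma$, because $\dd\sigma_+/\dd R=O(s^{-2})$. Hence the differences (\ref{real}) and (\ref{jump}) carry over to $\sigma/\sig$ at fixed $R$. To leading order they are divided by $3$ and evaluated at $s=R/l_c+c_1/3$. This shift multiplies the jump by $e^{-c_1}$ on the positive axis and by $e^{c_1}$ on the negative axis. Repeating the argument of eq.~(\ref{disp}) in the variable $R/l_c$ proves eqs.~(\ref{resS}) and (\ref{resc}).

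It remains to calculate the low orders. It is efficient to use the field as the independent variable, as in the tunnelling potential method~\cite{Es}. We write $x=1/(1+e^y)$ and $r=1/h+\xi(y)$, and from now on $P$ and $t$ are functions of $y$. The coefficients of the formal solution, divided by $P$, grow only polynomially, so this change of variables can be made order by order. Let $\av{\cdots}$ be the average over real $y$ with the normalized weight $p=6P^2$. Its moments $\mu_j=\av{y^j}$ include $\mu_2=\mu$ and $\mu_4=\frac7{15}\pi^4-4\pi^2$. Eq.~(\ref{Iplus}) becomes
\begin{equation}
G=1+3h^2\left\langle-\xi^2-\frac{2h}3\xi^3+\frac{(1+h\xi)^2(\xi'-1)^2}{2h^2\xi'}\right\rangle,\label{hodo}
\end{equation}
which is stationary with respect to $\xi$.

Put $\xi=y+h\xi_1+h^2\xi_2+\ldots$, where $\xi_n$ has parity $(-1)^{n+1}$. At lowest order $\xi_1$ must be constant, and $G_2=-3\mu$. The $h^2$ term of the average is $-\xi_1^2-2\mu\xi_1+\av{\frac12\xi_2'^2-2y\xi_2}$. It is stationary for $\xi_1=-\mu$, which proves eq.~(\ref{rho}), and for $\xi_2'=2\tau_1$. Here we define $\tau_i=a_i/p$, with
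\begin{align}
a_1&=\int_y^\infty y\,p\,\dd y=\Lambda-yW-P\,,\nonumber\\
a_2&=\int_y^\infty(y^2-\mu)\,p\,\dd y=(\mu-y^2)W-2yP+t+\int_0^yyt\,\dd y\,,
\end{align}
where $\Lambda=-\frac12\ln P$ and $W=\frac12t+tP$, so that $W'=p$. By stationarity $\xi_4$ drops out of the $h^4$ term of the average, which is
\begin{equation}
\tfrac23\mu^3+\left\langle-\xi_2^2+4\mu y\xi_2+\tfrac12(y^2-2\mu)\xi_2'^2-\tfrac12\xi_2'^3+\tfrac12\xi_3'^2+2(y\xi_2'-\tau_2)\xi_3'\right\rangle.
\end{equation}
This gives $\xi_3'=2\tau_2-4y\tau_1$. With $E=\int_0^y\tau_1\dd y$ and $\av{yE}=\av{\tau_1^2}$ we obtain
\begin{align}
G_4&=3\mu^2-6K_1\,,\nonumber\\
G_6&=2\mu^3+12\mu K_1-18K_2-6K_3+24K_4-12K_5-12K_6\,,\label{GK}
\end{align}
where $K_1,\ldots,K_6$ are the averages of $\tau_1^2$, $y^2\tau_1^2$, $\tau_2^2$, $y\tau_1\tau_2$, $\tau_1^3$ and $E^2$, in this order.

The factors $1/p$ are removed by partial integration. The equations $(b_j/p)'=y^j/p$ are solved by
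\begin{align}
b_0&=yp+\tfrac12t+3tP\,,\qquad b_1=\tfrac12y^2p+\tfrac12yt+3ytP-3P-\tfrac14\,,\nonumber\\
b_2&=(\tfrac13y^3+\tfrac52y)p+(y^2+\tfrac12)(\tfrac12t+3tP)-\tfrac12y-6yP+6tP\,.
\end{align}
Write $[X]_i=\int Xa_i\,\dd y$. Then $[X']_1=\av{yX}$ and $[X']_2=\av{(y^2-\mu)X}$. We apply these rules to $X=y^j$, $y^jt$, $y^jP$ and $y^jW$, and use $\av{Xt}=\frac12\av{X'}$ and $\av{y^jP}=\frac15\mu_j-\frac1{20}j(j-1)\mu_{j-2}$. Only three integrals survive, namely $M_1=[yt]_1$, $M_2=[y^2t]_2$ and $M_3=[y^3t]_1$:
\begin{align}
K_1&=2[yb_0]_1=\tfrac32\mu+\tfrac12-M_1\,,\nonumber\\
K_2&=2[yb_2]_1=\tfrac1{18}\mu_4+\tfrac{43}{12}\mu+\tfrac54-\tfrac52M_1-\tfrac13M_3\,,\nonumber\\
K_3&=2[(y^2-\mu)b_0]_2=\tfrac{19}6(\mu_4-\mu^2)-2\mu-2M_2\,,\nonumber\\
K_4&=[yb_1]_2+[(y^2-\mu)b_1]_1=\tfrac78\mu_4+\tfrac18\mu^2+\tfrac12\mu-\tfrac14M_2-\tfrac12M_3\,.
\end{align}

These three are evaluated in Fourier space. With $Y(k)=1/\sinh\pi k$ we have $t=\int Y\sin ky\,\dd k$ and $\hat p\equiv\av{e^{iky}}=\pi k(1+k^2)Y$. Shifting the contour to $\im k=\frac12$ and integrating by parts gives
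\begin{equation}
M_1=-\!\int\!\frac{Y'\hat p'}k\dd k\,,\quad M_2=-\!\int\!\frac{Y''(\hat p''+\mu\hat p)}k\dd k\,,\quad M_3=\!\int\!\frac{Y'''\hat p'}k\dd k\,.
\end{equation}
The products of derivatives reduce to derivatives of $Y^2$ through
\[
YY''=\tfrac13(Y^2)''-\tfrac{\pi^2}3Y^2,\quad Y'^2=\tfrac16(Y^2)''+\tfrac{\pi^2}3Y^2,\quad Y''^2=\tfrac1{30}(Y^2)''''+\tfrac{7\pi^4}{15}Y^2.
\]
On this contour $\pi\int k^nY^2\dd k$ equals $\frac13$, $-2$, $4\zeta(3)$ and $-8\zeta(5)$ for $n=2,0,-2,-4$. With $\zh_n=\zeta(n)-1$ the results are
\begin{align}
M_1&=\tfrac53\mu-1-2\zh_3\,,\nonumber\\
M_2&=\tfrac53(\mu_4-\mu^2)-4\mu+4-(8+4\mu)\zh_3+8\zh_5\,,\nonumber\\
M_3&=\tfrac53\mu_4+3\mu-6-(12+6\mu)\zh_3-12\zh_5\,.
\end{align}

For $K_5=\int a_1^3p^{-2}\dd y$ we use $(tP^{-n})'=nP^{-n}-(4n-2)P^{1-n}$ and integrate by parts. This gives
\begin{align}
K_5&=\int\dd y\;ya_1^2\left[\frac t{8P^2}+\frac{7t}{12P}+\frac{35}6b_0\right]\\
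&=\tfrac18(2\mu_4-3K_1)+\tfrac7{12}(6\mu-1-8M_1)+\tfrac{35}6\left(\tfrac1{12}\mu_4-\tfrac12\mu^2-\tfrac16\mu+\tfrac79-\tfrac13\zh_3\right).\nonumber
\end{align}
The first two integrals follow from $(yP^{-n})'=(1+nyt)P^{-n}$ and the rules above. Further partial integration turns the third into
\[
\int yb_0a_1^2\,\dd y=\av{\tfrac12y^2a_1^2+y^3Wa_1+2yta_1-4y^2Pa_1}\,.
\]
This average is a sum of derivatives of $\int P^ne^{ky}\dd y=\Gamma(n+k)\Gamma(n-k)/\Gamma(2n)$ with respect to $n$ and $k$.

For $K_6$, note that $W\tau_1=Q'$ with $Q=(\frac14+P)\tau_1-a_1-(1+yt)P+\frac18y^2$. Hence $pE^2=(WE^2-2QE)'+2Q\tau_1$. We integrate between symmetric cutoffs and keep the constant terms, which we denote by f.p. Explicitly $E=b_0\tau_1+y^2W-yP+\frac12t-\frac12\int_0^yyt\,\dd y$. As $y\to\infty$, therefore, $E\to\frac14(y^2+y)+E_0$ with $E_0=\frac98+\frac14\mu$. From $\tau_1'=2t\tau_1-y$ we have $4\tau_1^2=(t\tau_1^2+y\tau_1-E+\frac13y^3)'+14P\tau_1^2$. The same rules as before give
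\begin{gather}
\int(1+yt)P\tau_1\dd y=\mu+2\,,\qquad\int P\tau_1^2\dd y=\tfrac19(4\mu+6+5K_1)\,,\nonumber\\
{\rm f.p.}\!\int y^2\tau_1\dd y=\tfrac1{12}\mu_4+\tfrac94\mu+\tfrac{57}8\,.
\end{gather}
Collecting the terms, we find
\begin{align}
K_6&=E_0^2-\tfrac12E_0+\tfrac1{64}+\tfrac{15}4\!\int\!P\tau_1^2\dd y+\tfrac14\,{\rm f.p.}\!\int\!y^2\tau_1\dd y-2K_1-2\mu-4\nonumber\\
&=\tfrac1{48}\mu_4+\tfrac1{16}\mu^2+\tfrac{47}{72}\mu+\tfrac98+\tfrac16\zh_3\,.
\end{align}
In decimals, $K_1,\ldots,K_6$ are $1.68914$, $3.20561$, $3.74706$, $3.46569$, $2.25680$ and $2.22922$. Substitution in eq.~(\ref{GK}) yields the stated $G_4$ and eq.~(\ref{G6}), with $G_6\approx-20.402$.

These results can be compared with~\cite{MNSU}, where the potential is written as $\frac18(\varphi^2-1)^2+\Delta(\varphi-1)$ and the action as $S^{(0)}(1+\sum s_n^L\Delta^n)$. Matching the two potentials in three dimensions gives
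\begin{equation}
\Delta=\frac{2h}3\,\frac{1-\frac49h^2}{(1+\frac43h^2)^{3/2}}\,,\qquad\frac S{S^{(0)}}=\frac{(1-\frac49h^2)^2}{(1+\frac43h^2)^{7/2}}\;G\,.
\end{equation}
Our $G_2$ and $G_4$ reproduce their $s_2^L$ and $s_4^L$ exactly. At the next order,
\begin{equation}
s_6^L=\tfrac1{64}\,(729\,G_6+3078\,G_4-1890\,G_2-39124)\approx-976.80\,,
\end{equation}
in agreement with their numerical value $-977$.

The change of variables used for $\sigma_{\rm L}$ applies here too. It gives $s_n^L=-12e^{-3}\,2^{-n}n!\,[1+O(1/n)]$ for even $n$, and all eight coefficients tabulated in~\cite{MNSU} are indeed negative. The asymptotic regime sets in slowly, however. The relative correction in eq.~(\ref{resGn}) is about $18/n$, so the leading term is not a quantitative estimate at the tabulated orders.

For the surface tension, Lagrange inversion of eq.~(\ref{param}) shows that $nc_n$ is the coefficient of $h^{n-1}$ in $(G^{1/3}/w)^n\,\dd(w^3G^{1/3})/\dd h$. Since $G_7=0$, eq.~(\ref{G6}) determines $\sigma_{\rm L}$ in closed form through order $R^{-7}$, for every $T_0/T_c$. The two coefficients fitted in~\cite{Ig} need only $G_2$. In units of $\sig l_c$ and $\sig l_c^2$ they are
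\begin{equation}
\frac{c_1}2=\frac32-\frac{T_c^2}{2T_0^2}\,,\qquad\frac{c_2}4=\frac{39-2\pi^2}{24}-\frac{11\,T_c^2}{12\,T_0^2}+\frac{T_c^4}{8T_0^4}\,.
\end{equation}
The zero of the curvature coefficient, found there near $T_0/T_c=0.58$, lies at $1/\sqrt3$. At this point $w$ is even in $h$, so all the odd $c_n$ vanish together. By eq.~(\ref{resc}), the coefficients eventually alternate in sign for larger $T_0/T_c$, and are eventually all negative for smaller $T_0/T_c$.

In every case the curvature expansion has zero radius of convergence. Eq.~(\ref{resc}) also shows that its Borel transform $\sum c_n\theta^n/n!$ is singular at $\theta=3$, so the series is not Borel summable in the ordinary sense. Its terms are smallest near $N=3R/l_c$, where the last term in eq.~(\ref{resS}) is $O(R^{3/2}e^{-3R/l_c})$. The actual error of this truncation is the much larger term proportional to $e^{-2R/l_c}$. The usual estimate of the error by the smallest term thus fails by an exponential factor.

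The two exponentials have different origins. The divergence comes from the cubic self-interaction of the tail of the wall at the centre of the bubble. The larger term comes from the reflection of that tail at the centre, an effect which is also present in the solvable double-parabola model~\cite{Iw}.

In summary, we have determined the large-order behaviour of the free energy of critical bubbles, and of the Laplace surface tension, for the quartic potential in three dimensions. The expansions are asymptotic, with remainder bounds that are uniform in the order, and they diverge like $n!/3^n$ with explicit constants. The leading contribution beyond all orders has been calculated, and the exact expansion has been extended from fourth to sixth order. The results concern the classical free energy. Fluctuation corrections, other dimensions and the maximum tension radius of~\cite{Ig} have not been treated.

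\end{document}
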